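# The rational topological complexity of coformal elliptic spaces, and a Hess theorem for topological complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all the higher rational topological complexities of every pure coformal elliptic space. In particular, its rational topological complexity equals the dimension of its rational homotopy. This dimension is a lower bound for every elliptic space that is pure or coformal, but not for all elliptic spaces. We also prove that rational and module topological complexity agree for all simply connected finite complexes.

## 1. Introduction

Spaces are simply connected CW complexes of finite type. Let $S$ be a space with rationalization $S_0$ and minimal Sullivan model $(\Lambda V,d)$. For $r\ge2$ put $\mathrm{tc}_r(S)=\mathrm{TC}_r(S_0)$, the normalized $r$-th topological complexity of $S_0$. Thus $\mathrm{tc}_2=\mathrm{TC}_0$ and $\mathrm{tc}_r(S)\le \mathrm{TC}_r(S)$.

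The space is *elliptic* if $V$ and $H^*(S;\mathbb Q)$ are finite dimensional. In that case put
$$n=\dim V^{\rm even},\qquad m=\dim V^{\rm odd},\qquad \chi_\pi=n-m .$$
It is *pure* if $dV^{\rm even}=0$ and $dV^{\rm odd}\subset\Lambda V^{\rm even}$, and *coformal* if $dV\subset\Lambda^2V$. We write $d_k$ for the component of $d$ sending $V$ to $\Lambda^kV$. If $dV\subset\Lambda^{\ge k}V$ and $(\Lambda V,d_k)$ is elliptic, then by [FH, LM2]
$$\mathrm{cat}_0(S)=m+(k-2)n. \tag{1}$$

### Previous results

For pure coformal elliptic spaces, Hamoun, Rami and Vandembroucq [HRV1] proved $\mathrm{TC}_0\ge m+L_0$, where $L_0\le n$ is a certain cup length. They proved $\mathrm{TC}_0=m+n$ for special families.

They also proved $\mathrm{TC}_0\le2\,\mathrm{cat}_0+\chi_\pi$ for pure elliptic spaces with $d=d_k$, under an extra hypothesis that they removed in [HRV2]. Hamoun [Ha] extended both bounds to all $r$. The best known general estimate for pure coformal elliptic spaces is therefore
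$$(r-1)m+L_0\ \le\ \mathrm{tc}_r(S)\ \le\ (r-1)m+n .$$

The module topological complexity $\mathrm{MTC}_r$ [FGKV, JMP, C] is a lower bound for $\mathrm{tc}_r$. Hess [He] proved that the analogous bound for $\mathrm{cat}_0$ is an equality. For topological complexity, to my knowledge, equality was known only in special cases such as formal spaces [LM3].

### New results

**Theorem A.** *Let $S$ be pure, coformal and elliptic or, more generally, pure with $(\Lambda V,d_2)$ elliptic. Then for all $r\geq 2$,*
$$\mathrm{tc}_r(S)=(r-1)m+n=r\,\mathrm{cat}_0(S)+\chi_\pi(S).$$
*In particular $\mathrm{TC}_0(S)=\dim\pi_*(S)\otimes\mathbb Q$.*

The lower bound needs only one of the two hypotheses.

**Theorem B.** *Let $S$ be elliptic.*

1. *If $S$ is pure and $dV\subset\Lambda^{\ge k}V$ with $k\ge 2$, then $\mathrm{tc}_r(S)\ge(r-1)\big(m+(k-2)n\big)+n$.*
2. *If moreover $(\Lambda V,d_k)$ is elliptic, then $(r-1)\,\mathrm{cat}_0(S)+n\le \mathrm{tc}_r(S)\le r\,\mathrm{cat}_0(S)+\chi_\pi(S)$.*
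3. *If $S$ is coformal, not necessarily pure, then $\mathrm{tc}_r(S)\ge(r-1)m+n$.*

For instance, $\mathrm{TC}(S)\ge\dim\pi_*(S)\otimes\mathbb Q$ for every simply connected compact homogeneous space.

**Theorem C.** *If $H^*(S;\mathbb Q)$ is finite dimensional, then $\mathrm{tc}_r(S)=\mathrm{MTC}_r(S)$ for all $r\ge2$. If $H^*(S;\mathbb Q)$ is a Poincaré duality algebra of formal dimension $f$, then also $\mathrm{TC}_0(S)\equiv f\pmod 2$.*

Finally, the hypotheses of Theorems A and B cannot be dropped.

**Theorem D.** *There are elliptic spaces of each of the following kinds:*

1. *coformal, with $\mathrm{TC}_0=6>4=2\,\mathrm{cat}_0+\chi_\pi$;*
2. *pure with $d=d_3$, and with $\mathrm{TC}_0=\mathrm{cat}_0+n=7<9=2\,\mathrm{cat}_0+\chi_\pi$;*
3. *with $\mathrm{TC}_0<\dim\pi_*\otimes\mathbb Q$.*

For pure coformal spaces, Theorem A needs only Section 3 and the upper bound of [HRV2, Ha].

## 2. Preliminaries

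Put $A=(\Lambda V,d)$ and $B=A^{\otimes r}$. Let $\mu:B\to A$ be the multiplication and $I=\ker\mu$. Write $v^{(t)}$ for $v$ in the $t$-th factor. We view $B$ as an $A$-algebra through the first factor. Then
$$B=A\otimes\Lambda W,\qquad I^p=A\otimes\Lambda^{\ge p}W,$$
where $W$ is spanned by the elements $v^{(t)}-v^{(1)}$.

We use Carrasquel's characterization [C], also recalled in [Ha]:

* $\mathrm{tc}_r(S)\le N$ if and only if $B\to B/I^{N+1}$ has a homotopy retraction of commutative differential graded algebras (cdgas).
* $\mathrm{MTC}_r(S)\le N$ if and only if it has a homotopy retraction of $B$-modules. Equivalently, the inclusion $I^{N+1}\to B$ is zero in the derived category $\mathsf D(B)$.

In particular, **if $I^p$ contains a cocycle that is not exact in $B$, then $\mathrm{tc}_r(S)\ge p$.** This condition is unchanged by extending the ground field.

The suspension $s$ lowers degrees by one, and we use the Koszul sign rule. Over a cdga $R$ with $R^0=\mathbb Q$ and $R^1=0$, a bounded-below dg module that is free as a graded module is semifree. Indeed, one takes the contractible pairs of generators first and orders the rest by degree.

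**Lemma 2.1.** *Let $R$ be a cdga with finite-dimensional cohomology. Let $R'=R\otimes\Lambda(t_1,\dots,t_l)$, with the $t_i$ of positive odd degree and $dt_i\in R$. Then $H(R')$ is finite dimensional, and taking the coefficient of $t_1\cdots t_l$ gives an isomorphism from the top cohomology of $R'$ to that of $R$.*

*Proof.* By induction we may take $l=1$. In the exact sequence
$$H^j(R)\to H^j(R')\to H^{j-|t_1|}(R)\to H^{j+1}(R),$$
the outer terms vanish when $j$ exceeds the top degree of $H(R)$. ∎

## 3. Pure spaces: proof of Theorem B(1)

We use the Lechuga–Murillo construction of a fundamental cocycle [LM1], in coordinates adapted to $I$. For $k=2$ these are the sums and differences that also appear in [HRV1].

Let $x_1,\dots,x_n$ and $y_1,\dots,y_m$ be bases of $V^{\rm even}$ and $V^{\rm odd}$, with $dy_j=f_j(x)$. Extend the ground field by a $k$-th root of unity $\zeta\ne1$. Then $B$ is free on the generators
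$$a_i=x_i^{(2)}-\zeta x_i^{(1)},\qquad \xi_i^{t}=x_i^{(t)}-x_i^{(1)},\qquad y_j^{(1)},\qquad \eta_j^{t}=y_j^{(t)}-y_j^{(1)},$$
where the index $t$ runs from $2$ to $r$. The ideal $I$ is generated by the $\xi$'s and $\eta$'s.

For each even generator $z$ in this list, adjoin an odd generator $\bar z$ with $d\bar z=z$. Call the resulting cdga $B'$. Give its monomials an additive weight as follows.

| generator | $a_i,\ \bar a_i,\ y_j^{(1)}$ | $\xi_i^t,\ \eta_j^t$ | $\bar\xi_i^{\,t}$ with $t=2$ | $\bar\xi_i^{\,t}$ with $t\ge3$ |
|---|---|---|---|---|
| weight | $0$ | $1$ | $-(k-1)$ | $-(k-2)$ |

The monomials of $B$ of weight at least $p$ span $I^p$.

Let $u$ be one of the odd generators $y_j^{(1)},\eta_j^t$. In each monomial of $du$, replace one factor $z$ by $\bar z$. This gives an element $P_u$ with $dP_u=du$. We replace a factor $a_i$ whenever there is one, which does not change the weight. The remaining choices are as follows.

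* **$u=y_j^{(1)}$.** A monomial without $a$'s is a product of at least $k$ generators $\xi_i^t$ with $t=2$. Replacing any of them leaves weight at least $0$. So all terms of $u-P_u$ have weight at least $0$.

* **$u=\eta_j^t$ with $t=2$.** Every monomial of $du=f_j(x^{(2)})-f_j(x^{(1)})$ contains a $\xi$. Modulo the $a$'s we have $x^{(2)}=\zeta x^{(1)}$, so the terms of length $k$ cancel. A monomial without $a$'s therefore has length at least $k+1$. Replacing any factor leaves weight at least $1$. So all terms of $u-P_u$ have weight at least $1$.

* **$u=\eta_j^t$ with $t\ge3$.** Every monomial contains some $\xi_i^t$ with this index $t$. In a monomial without $a$'s, replace that factor. This leaves weight at least $(k-1)-(k-2)=1$. Again all terms of $u-P_u$ have weight at least $1$.

Hence all terms of the cocycle $\Theta=\prod_u(u-P_u)$ have weight at least $(r-1)m$.

Killing all $z$ and $\bar z$ is a quasi-isomorphism from $B'$ onto the exterior algebra on the $u$'s with zero differential. It sends $\Theta$ to $\prod u$. So $\Theta$ represents the top class of $B'$. By Lemma 2.1, the coefficient $\omega\in B$ of $\prod\bar z$ in $\Theta$ represents the top class of $B$.

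The monomial $\prod \bar z$ has weight $-n(k-1)-(r-2)n(k-2)$. Therefore $\omega\in I^p$ with
$$p=(r-1)m+n(k-1)+(r-2)n(k-2)=(r-1)\big(m+(k-2)n\big)+n. \qquad ∎$$

## 4. Coformal spaces: proof of Theorem B(3)

Now $A$ is the cochain algebra $C^*(L)$ of the homotopy Lie algebra $L$, which is finite dimensional and positively graded. The space $V^{\rm even}$ is dual to $L_{\rm odd}$.

The components of the $dy_j$ in $\Lambda^2V^{\rm even}$ are, up to nonzero scalars, the coordinates of the quadratic map $z\mapsto[z,z]$ on $L_{\rm odd}$. The pure algebra associated with an elliptic model is elliptic [FHT, Prop. 32.4]. So these quadrics generate an ideal of finite codimension in $\Lambda V^{\rm even}$. Consequently
$$[z,z]\ne0\quad\text{for every nonzero } z\in L_{\rm odd},\text{ homogeneous or not.} \tag{2}$$

**Lemma 4.1.** $[[L_{\rm odd},L_{\rm odd}],L_{\rm odd}]=0$.

*Proof.* Fix $z\in L_{\rm odd}$. Put $\delta=\mathrm{ad}\,z$ and $\Delta=\delta^2=\frac12\mathrm{ad}[z,z]$. Then $\Delta$ is a nilpotent even derivation.

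Suppose $\Delta L_{\rm odd}\neq0$, and let $l\ge1$ be maximal with $\Delta^lL_{\rm odd}\ne0$. Take $w\in L_{\rm odd}$ with $\Delta^lw\ne0$, and put $w'=\delta[w,w]\in L_{\rm odd}$. By the Leibniz rule and (2),
$$\delta\Delta^{2l-1}w'=\Delta^{2l}[w,w]=\binom{2l}{l}[\Delta^lw,\Delta^lw]\ne0 .$$
Since $2l-1\ge l$, we get $\Delta^lw'\ne0$.

The lowest degree occurring in $w'$ exceeds the lowest degree occurring in $w$. Iterating contradicts $\dim L<\infty$. So $[[z,z],L_{\rm odd}]=0$ for all $z$, and the lemma follows by polarization. ∎

Consider the ideal $L'=L_{\rm odd}\oplus[L_{\rm odd},L_{\rm odd}]$ of $L$. By the lemma and the Jacobi identity, its even part is central in $L'$. Hence $F=C^*(L')$ is pure. It is elliptic, because its differentials span the same space of quadrics as above.

The quotient $L/L'$ is evenly graded. So there is an extension $\Lambda U\to A\to F$ with $U\subset V^{\rm odd}$ and $dU\subset\Lambda^2U$. Put $c=\dim U$.

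Let $u\in B$ be the product of a basis of $U^{\oplus r}$. It is a cocycle. It lies in $I^{(r-1)c}$, because the basis can be chosen with $(r-1)c$ elements in $W$. Multiplication by $u$ identifies $F^{\otimes r}$, up to a shift, with the subcomplex $uB$.

Filter $B/uB$ by powers of the ideal $(U^{\oplus r})$. The subquotients are sums of copies of $F^{\otimes r}$, shifted upward by at most $|u|-3$. Thus $H(uB)\to H(B)$ is injective in the top degree of $H(uB)$.

By Section 3, the top class of $F^{\otimes r}$ has a representative that lifts to an element $\tilde\omega\in I^{(r-1)(m-c)+n}$. Then $u\tilde\omega$ is a non-exact cocycle in $I^{(r-1)m+n}$. ∎

## 5. Proof of Theorem C

Suppose that $H(A)$ is finite dimensional and that $K=I^{N+1}\to B$ is zero in $\mathsf D(B)$. We must construct a cdga homotopy retraction of $B\to B/K$. If $N=0$, then $H(\mu)$ is injective, so $A=\mathbb Q$. Assume therefore that $N\ge1$.

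After a lemma on the bar resolution, we show that the null-homotopy can be chosen with values in $I$. We then use it to build the retraction recursively.

### 5.1. The bar resolution

Since $B=A\oplus I$ as dg $A$-modules, each $I^p$ with $p\ge1$ has the normalized bar resolution
$$G(p)=\bigoplus_{j\ge0}B\otimes_A(sI)^{\otimes_Aj}\otimes_AI^p .$$
It is semifree over $B$ and of finite type. Write $G=G(p)$, with differential $D$ and augmentation $\varepsilon:G\to I^p$.

Let $\iota(c)=1[\,]c$. Let $\sigma$ be the usual contraction, which moves the $I$-component of $b_0$ in $b_0[b_1|\cdots|b_j]c$ inside the bars. Both maps are $A$-linear, $\iota$ is a chain map, and
$$D\sigma+\sigma D=1-\iota\varepsilon,\qquad\varepsilon\iota=1,\qquad\varepsilon\sigma=0. \tag{3}$$

If $b_0[b_1|\cdots|b_j]c$ has total word length $w$ in $W$, define its *excess* to be $w-j-p+1$. This is at least $1$. Let $F^eG$ be spanned by the elements of excess at least $e$. For $e\ge1$,
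$$I^aF^eG\subset F^{a+e}G,\qquad \sigma F^{e+1}G\subset F^eG,\qquad \iota(I^{e+p-1})\subset F^eG. \tag{4}$$

**Lemma 5.1.** *There is a $B$-linear chain map $\rho:G\to G$ with $\varepsilon\rho=\varepsilon$ and $\rho(F^eG)\subset I^{e-1}G$ for all $e\ge1$.*

*Proof.* Write $D=D_0+D_++\delta'+\bar\delta$, where

* $D_0$ is the part of the internal differential that preserves $w$;
* $D_+$ is the part of the internal differential that raises $w$;
* $\delta'$ is the face multiplying $b_0$ and $b_1$;
* $\bar\delta$ is the signed sum of the other faces.

Write $G=B\otimes_A\bar G$ and $T=(A\otimes W,D_0)$. With differential $D_0+\bar\delta$, the length $w$ part of $\bar G$ is
$$C\otimes_{\Sigma_w}T^{\otimes_Aw}.$$
Here $C_j$ has as basis the chains $\emptyset\ne S_1\subsetneq\dots\subsetneq S_j\subset\{1,\dots,w\}$ with $|S_j|\le w-p$. Such a chain distributes the $w$ letters among $b_1,\dots,b_j,c$. Deleting one of its members multiplies two neighbours.

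So $C$ is the augmented chain complex of the barycentric subdivision of the $(w-p-1)$-skeleton of a simplex. It is exact for $j<w-p$. By semisimplicity it has a $\Sigma_w$-equivariant contracting homotopy in that range.

This gives a $B$-linear map $\kappa:G\to G$ that preserves $w$, raises $j$ by one, and has graded commutator $[D_0,\kappa]=0$. Moreover $[\bar\delta,\kappa](b_0g)=b_0g$ whenever $g\in\bar G$ has excess at least $2$.

Consider the $B$-linear chain map
$$\rho_0=1-[D,\kappa]=(1-[\bar\delta,\kappa])-[\delta',\kappa]-[D_+,\kappa].$$
It preserves $F^eG$ and $I^{e-1}G$, and $\varepsilon\rho_0=\varepsilon$.

The quotient $F^eG/I^{e-1}G$ is spanned by elements $b_0g$ with $g$ of excess at least $2$. On such an element the first summand of $\rho_0$ vanishes. The other two strictly increase the sum of $w$ and the word length of $b_0$. This sum is bounded in each degree. Hence $\rho_0$ is nilpotent on $F^eG/I^{e-1}G$ in each degree.

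Take the degreewise Fitting decomposition $G=G'\oplus G''$, where $G'=\bigcap_i\operatorname{im}\rho_0^i$ and $G''=\bigcup_i\ker\rho_0^i$. Both summands are dg $B$-submodules. Let $\rho$ be the projection onto $G'$.

Since $\varepsilon\rho_0=\varepsilon$, we have $\varepsilon G''=0$, so $\varepsilon\rho=\varepsilon$. The decomposition restricts to $F^eG$. As $\rho_0$ is invertible on $F^eG\cap G'$, this subspace lies in $I^{e-1}G$. ∎

**Corollary 5.2.** *The multiplication from the $(N+1)$-fold derived tensor power of $I$ over $B$ to $I^{N+1}$ has a section in $\mathsf D(B)$.*

*Proof.* We have $G(p+1)\subset F^2G(p)$. So $\rho$ restricts to a map
$$G(p+1)\to I\,G(p)=I\otimes^{\mathbf L}_BI^p$$
compatible with the augmentations. This is a section of $I\otimes^{\mathbf L}_BI^p\to I^{p+1}$. Now use induction on $p$. ∎

### 5.2. Moving the null-homotopy into $I$

We regard $A$-modules as $B$-modules through $\mu$.

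**Lemma 5.3.** *Let $M$ be a dg $A$-module and $v:M\to B$ a morphism in $\mathsf D(B)$. Then $\mu v:M\to A$ comes from a morphism in $\mathsf D(A)$.*

*Proof.* The statement is invariant under quasi-isomorphisms of $A$. So we may replace $A$ by a finite-dimensional quasi-isomorphic quotient, still with $A^0=\mathbb Q$ and $A^1=0$.

Put $B^*=\mathrm{Hom}_A(B,A)$, and let $\lambda:A\to B^*$ be the $B$-linear map with $\lambda(1)=\mu$. Both $A$ and $B^*$ are finite semifree $A$-modules, and $\mu=\mathrm{Hom}_A(\lambda,A)$. By adjunction, $\mu v$ corresponds to a composite
$$M\otimes_B^{\mathbf L}A\xrightarrow{1\otimes\lambda}M\otimes_B^{\mathbf L}B^*\longrightarrow A$$
in $\mathsf D(A)$. It suffices to factor $1\otimes\lambda$ through the action map $M\otimes_B^{\mathbf L}A\to M$.

Since $M\otimes^{\mathbf L}_B-=M\otimes_A^{\mathbf L}(A\otimes_B^{\mathbf L}-)$, we may take $M=A$. For general $r$, the objects and maps involved are the $(r-1)$-fold tensor powers over $A$ of those for $r=2$. So we may also take $r=2$.

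Then $B^*=B\otimes_{1\otimes A}A^\vee$, where $A^\vee$ is the $\mathbb Q$-linear dual of $A$. Hence $A\otimes_B^{\mathbf L}B^*\simeq A^\vee$, which lies in degrees at most $0$.

On the other hand, $A\otimes_B^{\mathbf L}A$ is the normalized Hochschild complex. Since $A$ is commutative, this splits as a dg $A$-module:
$$A\ \oplus\ \Big(\bigoplus_{j\ge1}A\otimes(sA^+)^{\otimes j}\Big).$$
The action map is the projection onto the first summand. The second summand is semifree on generators of positive degree, so it has no nonzero map to $A^\vee$. This gives the factorization. ∎

**Proposition 5.4.** *The inclusion $K\to I$ is zero in $\mathsf D(B)$.*

*Proof.* Let $P$ be a semifree model of the $N$-fold derived tensor power of $I$, with multiplication $\nu:P\to I^N\subset I$. Then $IP=I\otimes_BP$ models the $(N+1)$-fold power. By Corollary 5.2, it suffices to show that $\nu|_{IP}:IP\to I$ is zero in $\mathsf D(B)$.

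Let $i:I\to B$ be the inclusion and $\pi:P\to M=P/IP$ the projection. The map $i\nu|_{IP}$ factors through $K\to B$, so it is zero. Hence $i\nu=v\pi$ for some $v:M\to B$ in $\mathsf D(B)$.

The $A$-module $M$ is semifree. By Lemma 5.3, $\mu v$ is therefore represented by an $A$-linear chain map $\bar v:M\to A$. Since $\mu i=0$, the map $\bar v\pi$ is null-homotopic. Any $B$-linear null-homotopy $P\to A$ kills $IP$, so $\bar v$ is null-homotopic too.

Thus $\mu v=0$, and $v=iv'$ for some $v':M\to I$. Then $i(\nu-v'\pi)=0$, so $\nu-v'\pi$ factors through a morphism $P\to A[-1]$. That morphism is represented by a $B$-linear map, which kills $IP$. The map $\pi$ also kills $IP$. Therefore $\nu|_{IP}=0$. ∎

From now on $G=G(N+1)$. Proposition 5.4 gives a $B$-linear null-homotopy $h_0:G\to I$ of $\varepsilon$. Put $h=h_0\rho$. Then $h$ is $B$-linear of degree $-1$, and
$$dh+hD=\varepsilon,\qquad h(F^eG)\subset I^e. \tag{5}$$

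### 5.3. The multiplicative retraction

The strategy of building an algebra retraction inductively from a module retraction goes back to Hess [He]; see also [FHT, §29].

Let $J=I\oplus sK$. It is a non-unital commutative dg $A$-algebra, with
$$b\cdot sc=(-1)^{|b|}s(bc),\qquad sc\cdot sc'=0,\qquad d(sc)=c-s\,dc .$$
The projection $A\oplus J\to B/K$ is a quasi-isomorphism.

We use the commutative bar–cobar resolution $\mathcal C(J)\to A\oplus J$ over $A$. The algebra $\mathcal C(J)$ is the symmetric $A$-algebra on the words $s^{-1}[sj_1|\cdots|sj_l]$, with $l\ge1$, tensored over $A$ and taken modulo shuffles. Its differential has three parts:

* apply $d$ to a letter;
* multiply two adjacent letters;
* cut a word into a product of two words.

The counit sends a one-letter word to its letter and longer words to zero. It is a quasi-isomorphism, by the same proof as over $\mathbb Q$ [LV, §§11.3, 13.1]. Indeed, filter by the total number $l$ of letters. For $l\ge2$ the subquotient is the tensor product over $\Sigma_l$ of $J^{\otimes_Al}$ with the Koszul complex of the commutative operad in arity $l$. That complex is acyclic, hence equivariantly contractible.

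The same applies to $\mathcal C(I)\to B$. Thus $\mathcal C(I)\subset\mathcal C(J)$ is weakly equivalent to $B\to B/K$.

**It suffices to extend the counit $\mathcal C(I)\to B$ to a cdga map $\varphi:\mathcal C(J)\to B$.** Such an extension gives a left inverse of $B\to B/K$ in the homotopy category. Homotopy extension then gives a strict retraction of a relative Sullivan model.

*Two gradings.* Let $q$ count the letters from $sK$, and let $E$ be the derivation of $\mathcal C(J)$ that multiplies by $q$. The part $d^-$ of the differential induced by $sc\mapsto c$ lowers $q$ by one. The rest preserves $q$. Hence
$$dE-Ed=d^-,\qquad dd^-+d^-d=0. \tag{6}$$

Give a letter $b\in A\otimes\Lambda^aW$ excess $a$. Give a letter $sc$ with $c\in A\otimes\Lambda^aW$ excess $a-N$. A word whose letters have excesses $e_1,\dots,e_l$ is given excess $\sum e_i-l+1\ge1$. Excess is additive on products. Let $F^e\mathcal C$ be spanned by the elements of excess at least $e$.

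Let $Z_{l,q}$ be the $A$-module of words with $l$ letters, $q$ of them from $sK$. On it write $d=d_{\rm int}+d_{\rm low}$, where $d_{\rm int}$ is induced by $b\mapsto db$ and $sc\mapsto-s\,dc$. The map $d_{\rm low}$ is $A$-linear. It involves only words with lexicographically smaller $(l,q)$.

Multiplying and cutting raise excess by $1$, while $d^-$ raises it by $N\ge1$. So for $z\in Z_{l,q}\cap F^e\mathcal C$,
$$d_{\rm low}z\in F^{e+1}\mathcal C,\qquad d^-z\in F^{e+N}\mathcal C. \tag{7}$$

*The induction.* We construct $\varphi$ together with an $A$-linear $\varphi$-derivation $\psi:\mathcal C(J)\to G$ of degree $1$ such that

* (a) $D\psi+\psi d=0$;
* (b) $\varepsilon\psi=\varphi d^-$;
* (c) $h\psi=\varphi E$;
* (d) $\varphi(F^e\mathcal C)\subset I^e$ and $\psi(F^e\mathcal C)\subset F^eG$.

On $\mathcal C(I)$ take the counit and $\psi=0$. Now adjoin the modules $Z=Z_{l,q}$ with $q\ge1$ in lexicographic order. At each step the maps
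$$\alpha=\psi d_{\rm low}:Z\to G,\qquad\beta=\varphi d^-:Z\to B$$
are already defined. By (7) and (d), they send $Z\cap F^e\mathcal C$ into $F^{e+1}G$ and $I^{e+N}$ respectively. In particular $\beta(Z)\subset K$.

On $Z$ we have $dd_{\rm low}=-d_{\rm low}d_{\rm int}$. Together with (6), (a) and (b), this gives
$$D\alpha=\alpha d_{\rm int},\qquad d\beta+\beta d_{\rm int}=-\varphi d^-d_{\rm low}=-\varepsilon\alpha .$$

Define on $Z$
$$\psi=\iota\beta-\sigma\alpha,\qquad\varphi=\frac1q\,h\psi .$$
Extend $\varphi$ multiplicatively and $\psi$ as a $\varphi$-derivation. Property (d) follows from (4) and (5).

On $Z$, property (b) holds by (3), and (c) holds by definition. Both are identities between $\varphi$-derivations, so they hold on the enlarged algebra. By (3), on $Z$ we also have
$$D\psi+\psi d_{\rm int}=-\iota\varepsilon\alpha-(D\sigma+\sigma D)\alpha=-\alpha .$$
This is (a) on $Z$.

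Finally, for $z\in Z$, equations (5) and (6) give
$$q\,d\varphi z=dh\psi z=\varepsilon\psi z+h\psi\,dz=\varphi(d^-+Ed)z=\varphi\,dEz=q\,\varphi\,dz .$$
So $\varphi$ is a chain map. Then $D\psi+\psi d$ is a $\varphi$-derivation vanishing on generators, so (a) holds on the enlarged algebra.

This completes the induction and proves $\mathrm{tc}_r(S)=\mathrm{MTC}_r(S)$.

### 5.4. Poincaré duality and parity

Suppose that $H(A)$ satisfies Poincaré duality in dimension $f$. Elliptic spaces have this property [Hal]. As in [CKV], $B$ is then equivalent, as a $B$-module, to a shift of its linear dual. So
$$\mathrm{Hom}_{\mathsf D(B)}(I^p,B)\cong H^{rf}(I^p)^\vee,$$
and the inclusion corresponds to the map $H^{rf}(I^p)\to H^{rf}(B)=\mathbb Q$. Hence
$$\mathrm{tc}_r(S)=\max\{p:\ \text{the top class of }B\text{ has a representative in }I^p\}. \tag{8}$$

Let $r=2$, and let $\tau$ interchange the two factors. It acts by $(-1)^f$ on the top class and by $(-1)^p$ on $I^p/I^{p+1}$. Suppose that $\omega\in I^p$ represents the top class and $p\not\equiv f\pmod 2$. Then $\frac12(\omega+(-1)^f\tau\omega)$ is a representative in $I^{p+1}$. So the maximum in (8) is congruent to $f$ modulo $2$. This finishes the proof of Theorem C. ∎

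## 6. Proofs of Theorems B(2) and A

The lower bound in B(2) is B(1) combined with (1).

For the upper bound, retain only the grading by parity. The length $k$ parts of $f_1,\dots,f_m$ generate an ideal of finite codimension in $\mathbb Q[x]$. After a generic linear change of the $y_j$, the first $n$ of these forms are a regular sequence; compare [Hal, Lemma 8]. They then generate all forms of length greater than $n(k-1)$.

Put $R=\mathbb Q[[x]]/(f_1,\dots,f_n)$. By Nakayama's lemma, $(x)^{n(k-1)+1}R=0$. In particular $f_1,\dots,f_n$ is a regular sequence in $\mathbb Q[[x]]$.

The homology of the Koszul complex $A$ is killed by a power of $(x)$, so it is unchanged by completion. Therefore
$$\theta:A\to R\otimes\Lambda(y_{n+1},\dots,y_m),\qquad y_1,\dots,y_n\mapsto0, \tag{9}$$
is a quasi-isomorphism, and so is $\theta^{\otimes r}$.

The map $\theta^{\otimes r}$ kills any product of more than $rn(k-1)$ even elements of $W$. It also kills any product of more than $(r-1)(m-n)$ odd elements of $W$. By (8) and (1),
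$$\mathrm{tc}_r(S)\le rn(k-1)+(r-1)(m-n)=r\,\mathrm{cat}_0(S)+\chi_\pi(S).$$
This proves B(2).

If $(\Lambda V,d_2)$ is elliptic, so is $(\Lambda V,d)$, by the word length spectral sequence. For $k=2$ both bounds in B(2) equal $(r-1)m+n$. This proves Theorem A. ∎

## 7. Sharpness: proof of Theorem D

Here $r=2$. Unprimed letters belong to the first factor and primed letters to the second. Put $\xi=x'-x$ and $\eta=y'-y$.

### (1) A coformal example

Take $\Lambda(y_1,y_2,x,z)$, with generators of degrees $3,5,4,7$. Let $dz=x^2-y_1y_2$, and let the other generators be closed.

The cohomology is $\Lambda(y_1,y_2,x)/(x^2-y_1y_2)$, in which $x^3\ne0$ and $x^4=0$. So $[\xi^6]=-20[x^3x'^3]\ne0$. Since $\mathrm{cat}_0=3$ by (1) and $\mathrm{TC}_0\le2\,\mathrm{cat}_0$, we get $\mathrm{TC}_0=6$. Here $\chi_\pi=-2$.

### (2) A pure cubic example

Take $\Lambda(x_1,x_2,y_1,y_2,y_3)$ with $|x_i|=2$ and
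$$dy_1=x_1^3,\qquad dy_2=x_2^3,\qquad dy_3=x_1^2x_2 .$$
Then $\mathrm{cat}_0=5$, $\chi_\pi=-1$, and the formal dimension is $13$. By Theorems B and C, $\mathrm{TC}_0$ is $7$ or $9$.

Suppose it is $9$. The algebra $B$ is bigraded by the numbers of even and odd letters. By Section 3, its top class has bidegree $(8,2)$. By (8), it has a representative of this bidegree in $I^9$.

Let $\omega\ne0$ be the part of this representative of lowest word length in $\xi,\eta$. It is a cocycle for the associated graded differential $\partial$. This is given by $\partial y_j=dy_j$ and $\partial\eta_j=g_j$, where
$$g_1=3\xi_1x_1^2,\qquad g_2=3\xi_2x_2^2,\qquad g_3=2\xi_1x_1x_2+\xi_2x_1^2 .$$
The $g_j$ are linearly independent over $\mathbb Q(\xi)$.

Each term of $\omega$ contains at most one letter $x_i$ or $y_j$. So
$$\omega=\sum c_{ij}(\xi)y_i\eta_j+\ell_1\eta_2\eta_3+\ell_2\eta_3\eta_1+\ell_3\eta_1\eta_2,$$
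where the $\ell_i$ are all linear in $x_1,x_2$ or all independent of them.

Applying $\partial/\partial y_i$ to $\partial\omega=0$ gives $\sum_jc_{ij}g_j=0$. Hence all $c_{ij}$ vanish. Now $\partial\omega=0$ says that the nonzero vector $(\ell_1,\ell_2,\ell_3)$ is proportional to $(g_1,g_2,g_3)$ over $\mathbb Q(\xi,x)$. This is impossible, because the $\ell_i$ are linearly dependent over $\mathbb Q(\xi)$. So $\mathrm{TC}_0=7$.

### (3) An example with $\mathrm{TC}_0<\dim\pi_*\otimes\mathbb Q$

Let $X$ be $4$-dimensional, in degree $2$. Let $Y\cong S^2X$ be $10$-dimensional, in degree $3$. Put $A=\Lambda(X\oplus Y)$, with $dy_{ab}=ab$ for $a,b\in X$. This model is elliptic, of formal dimension $26$.

Choose a basis $\alpha_1,\dots,\alpha_w$ of the cocycles in $X\otimes\Lambda^2Y$, and put
$$\hat A=A\otimes\Lambda(z_1,\dots,z_w),\qquad dz_i=\alpha_i .$$
This is an elliptic minimal model with $14+w$ generators. We show that its $\mathrm{TC}_0$ is less than $14+w$.

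**Claim.** *For every nonzero $t\in X^\vee$, the evaluations $\alpha_i(t)\in\Lambda^2Y$ generate an ideal of $\Lambda Y$ containing $\Lambda^4Y$.*

For $a,b,c,p\in X$, direct differentiation shows that
$$a\,y_{bp}y_{cp}+b\,y_{cp}y_{ap}+c\,y_{ap}y_{bp}$$
is a cocycle. Let $X_0=\ker t$, and choose $a$ with $t(a)=1$. Evaluating at $t$ shows that the ideal contains $y_{bp}y_{cp}$ for all $b,c\in X_0$ and $p\in X$.

With $p=a$, these elements span $\Lambda^2(aX_0)$. With $p\in X_0$, they span a nonzero $GL(X_0)$-submodule of $\Lambda^2(S^2X_0)$. That module is irreducible, of highest weight $(3,1)$, so they span all of it.

Choose a basis of $Y$ adapted to $Y=\mathbb Qa^2\oplus aX_0\oplus S^2X_0$. Among any four basis vectors, two lie in $aX_0$ or two lie in $S^2X_0$. This proves the claim.

Let $B$ and $I$ refer to $A$, and put $\tilde z_i=z_i'-z_i$. Suppose that $\mathrm{TC}_0\ge14+w$. By (8), the top class of $\hat A\otimes\hat A=B\otimes\Lambda(z_i,\tilde z_i)$ has a representative $\Omega$ in $(I,\tilde z_1,\dots,\tilde z_w)^{14+w}$.

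Let $\omega\in I^{14}$ be the coefficient of $\prod z_j\prod\tilde z_j$ in $\Omega$. By Lemma 2.1, it represents the top class of $B$. Let $\beta_i\in I^{15}$ be the coefficient of the same product with $\tilde z_i$ omitted. The equation $d\Omega=0$ gives
$$(\alpha_i'-\alpha_i)\,\omega=\pm d\beta_i .$$

Let $(x)$ be the ideal generated by the first copy of $X$. Since $dy\in(x)$ and $d\eta\in(x)+I^2$, we have $d\beta_i\in(x)+I^{16}$. Also $\alpha_i'-\alpha_i\equiv\alpha_i(\xi,y)$ modulo $(x)+I^2$.

Let $\omega^0$ be the sum of the terms of $\omega$ of type $\xi^8y^6\eta^6$. Reducing modulo $(x)+I^{16}$ gives $\alpha_i(\xi,y)\,\omega^0=0$ for all $i$. Evaluate $\xi$ at any nonzero $t$. By the claim, $\omega^0(t)$ is annihilated by $\Lambda^4Y$. The pairing $\Lambda^4Y\otimes\Lambda^6Y\to\Lambda^{10}Y$ is perfect, so $\omega^0(t)=0$. Hence $\omega^0=0$.

Now apply the quasi-isomorphism $\theta\otimes\theta$ from (9). It kills every monomial with more than eight even letters, more than six $y$'s, or more than six $\eta$'s. The cocycle $\omega$ has degree $52=8\cdot2+12\cdot3$, so a surviving monomial attains all three bounds. Since $\omega\in I^{14}$, such a monomial has type $\xi^8y^6\eta^6$.

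Thus $(\theta\otimes\theta)(\omega)=(\theta\otimes\theta)(\omega^0)=0$. This contradicts $[\omega]\ne0$. ∎
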